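\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MF}{\mathcal{M}_F(\mathbb{K})}
\newcommand{\z}{{\bm z}}
\newcommand{\zb}{\overline{z}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\dd}{\,\mathrm{d}}

\title{An elementary proof of well-posedness for a\\ $\Lambda$-Fleming-Viot model with varying population size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
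Kern and Wiederhold introduced a variant of the $\Lambda$-Fleming-Viot process in which reproduction events change the total mass.
Using a lookdown construction and the Markov Mapping Theorem, they showed that its martingale problem is well-posed and that the solution is a Hunt process.
We give a short, self-contained proof of this theorem in full generality.
A solution is built path by path through a monotone iteration.
Uniqueness comes from a two-line computation: acting on polynomials in the type distribution, every event is a contraction for a $C^1$-norm in the logarithm of the population size.
No infinite particle system, tightness argument or reconstruction of the driving noise is needed.
\end{abstract}

\section{Introduction}

\paragraph{Reproduction and population size}
In the $\Lambda$-Fleming-Viot process \cite{DK99,BLG03}, the offspring of one parent take the place of an equal mass of individuals.
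Kern and Wiederhold \cite{KW23} allow the two masses to differ, so that the same events drive both the composition and the size of the population.
The basic result on their \emph{$(\bm\gamma,\Pi)$-Fleming-Viot process}, the first theorem of \cite[Section 2.2]{KW23}, is that it is characterised by its martingale problem and is a Hunt process.

At constant size, uniqueness follows from duality with a coalescent.
With varying size, the merger rates depend on the size process and become singular as the size approaches zero.
The proof in \cite{KW23} therefore lifts an arbitrary solution to the lookdown particle system of \cite{DK99} by the Markov Mapping Theorem \cite{Kur98}, and obtains uniqueness for that system by localisation.
The localisation is controlled through the equivalence of martingale problems and stochastic equations \cite{Kur11}.
Existence is proved by tightness in Skorokhod space.
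A second uniqueness argument, in \cite[Section 7.2]{KW23}, uses duality conditionally on the driving noise; it also relies on \cite{Kur98} and \cite{Kur11}.
We know of no other proof.

\paragraph{A direct approach}
We replace these tools by two observations.
First, suppose that types are real numbers and that each parent is a uniformly chosen quantile of the current population.
The parental types then solve a monotone fixed point equation, and iterating it gives existence.
Second, the singularity at size $N=0$ disappears when smoothness is measured by $N\partial_N$.
Every event is then a contraction, so the resolvent equation without the small events is solved by a geometric series, with a bound that does not depend on the truncation.
Testing an arbitrary solution against this series gives uniqueness.

\paragraph{Outline}
Section \ref{sec:model} states the theorem and discusses where the ingredients come from.
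Sections \ref{sec:size} and \ref{sec:construction} construct the population size and the types.
Section \ref{sec:wellposed} proves uniqueness and the strong Markov property.

\section{Model and main result}\label{sec:model}

\subsection{The \texorpdfstring{$(\bm\gamma,\Pi)$}{(gamma,Pi)}-Fleming-Viot process}

Let $\K$ be a compact Polish space and let $\MF$ be the space of finite measures on $\K$, with the weak topology.
Put $E:=\MF\setminus\{0\}$.
For $\sigma\in E$, we always write $N:=\sigma(\K)$ and $\rho:=\sigma/N$.
The norm $\Vert\cdot\Vert$ of a signed measure is its total variation.

\begin{defin}[Characteristics]
An \emph{event} is a point $\z=(z_d,z_b)$ of
\[
\cZ:=\big([0,1]\times[0,+\infty)\big)\setminus\{(0,0),(1,0)\},
\]
and $|\z|:=z_d+z_b$.
A \emph{characteristic} consists of $\bm\gamma=(\gamma_d,\gamma_b)\in[0,+\infty)^2$ and a measure $\Pi$ on $\cZ$ with
\begin{equation}\label{eq:subordinator}
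\int_\cZ|\z|\dd\Pi(\z)<+\infty.
\end{equation}
\end{defin}

In \cite{KW23}, births and deaths are also required to balance on average. We will not need this.
An event $\z$ with parental type $\kappa$ turns $\sigma\in E$ into
\[
\sigma^{\z,\kappa}:=(1-z_d)\sigma+z_b\delta_\kappa=N^\z\big((1-\zb)\rho+\zb\delta_\kappa\big),
\qquad N^\z:=(1-z_d)N+z_b>0,\qquad \zb:=\frac{z_b}{N^\z}.
\]
A \emph{test function} is a bounded Borel function $\Phi$ on $\MF$ that is Fr\'echet differentiable for $\Vert\cdot\Vert$ with bounded derivative; in particular, it is Lipschitz.
With $b(N):=\gamma_b-\gamma_dN$, set
\begin{equation}\label{eq:generator}
\cL\Phi(\sigma):=b(N)\,D\Phi(\sigma,\rho)+\int_\cZ\int_\K\big[\Phi(\sigma^{\z,\kappa})-\Phi(\sigma)\big]\dd\rho(\kappa)\dd\Pi(\z).
\end{equation}
At $\sigma=0$, we let $\rho$ be any fixed probability measure. Solutions are thus not assumed in advance to avoid $0$.

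\begin{defin}[Martingale problem]
A measurable, adapted, $\MF$-valued process $(\sigma_t)_{t\geq0}$ \emph{solves the martingale problem} if, for every test function $\Phi$,
\[
M^\Phi_t:=\Phi(\sigma_t)-\Phi(\sigma_0)-\int_0^t\cL\Phi(\sigma_s)\dd s
\]
is a martingale. As $\cL\Phi$ may grow linearly in $N$, in the case $\E[N_0]=+\infty$ this is understood conditionally on each event $\{N_0\leq \ell\}$, $\ell<+\infty$.
\end{defin}

One may in addition ask $\Phi$ and $D\Phi$ to be continuous.
This changes nothing below, since uniqueness will only use such functions.

\subsection{Main result}

\begin{theo}[Well-posedness, \cite{KW23}]\label{theo:main}
For every characteristic and every initial law on $E$, the martingale problem has a solution, and all solutions have the same finite-dimensional distributions.
The solution is a Hunt process: it can be realised with c\`adl\`ag paths in $E$, and it is strongly Markovian and quasi-left continuous.
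\end{theo}

\subsection{Discussion}

Several ingredients are borrowed.
The lower bound in Lemma \ref{lem:size} is essentially that of \cite[Section 3]{KW23}; we include its short proof.
Selecting parents through uniform marks is the idea behind the stochastic equation of Bertoin and Le Gall \cite{BLG05}, which Dawson and Li \cite{DL12} solved in the strong sense at constant size.
V\'eber and Wakolbinger \cite{VW15} construct a spatial model for a fixed configuration of events, under an analogue of \eqref{eq:subordinator}, by tracing the ancestry of the parents.
We use instead the classical iteration towards the least fixed point of a monotone map.

The operators $Q_\z$ of Section \ref{sec:wellposed} come from the usual moment calculation for Fleming-Viot processes \cite{DH82,BLG03}, a version of which appears in \cite[Section 6.3]{KW23}.
Proving uniqueness through derivative bounds that are uniform in an approximation is a standard strategy, see e.g.\ \cite[Section 4]{Kol11}.
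Passing from a one-sided bound to an identity by conservation of mass imitates the theory of Feller's minimal solution \cite{Fel40,FMS14}.
The last step, from one-dimensional laws to the Markov property, is the argument of Stroock and Varadhan, see \cite[Theorem 4.4.2]{EK86}.

Our contribution is the contraction estimate of Lemma \ref{lem:contraction} and the way these pieces are combined.
Beyond basic analysis and optional stopping, we use only the Borel isomorphism theorem and the compensation formula for Poisson processes, both recalled where needed.
The lookdown construction also describes the genealogy, on which the results of \cite{KW23} about fixation and dust are based. Those results, and the limit theorems of that paper, are not our subject here.

\section{The population size process}\label{sec:size}

Let $\xi=\{(t_i,\z^i,u_i)\}_i$ be a Poisson point process on $(0,+\infty)\times\cZ\times(0,1)$ with intensity $\mathrm{d}t\otimes\Pi\otimes\mathrm{d}u$, independent of the initial state $\sigma_0\in E$.
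Let $(\cF_t)$ be the usual augmentation of the filtration they generate.
By \eqref{eq:subordinator}, we may discard a null set and assume that the $t_i$ are distinct and that $\sum_{t_i\leq T}|\z^i|<+\infty$ for all $T$.
Define
\begin{equation}\label{eq:N}
N_t:=a_{0,t}N_0+\gamma_b\int_0^ta_{s,t}\dd s+\sum_{t_i\leq t}a_{t_i,t}\,z_b^i,
\qquad a_{s,t}:=e^{-\gamma_d(t-s)}\prod_{s<t_j\leq t}(1-z_d^j).
\end{equation}

\begin{lem}\label{lem:size}
The process $N$ is c\`adl\`ag and satisfies
\begin{equation}\label{eq:N_equation}
N_t=N_0+\int_0^tb(N_s)\dd s+\sum_{t_i\leq t}\big(z_b^i-z_d^iN_{t_i-}\big).
\end{equation}
For every $T$, we have $\inf_{t\leq T}N_t>0$, and $\sup_{t\leq T}N_t$ is integrable if $N_0$ is.
\end{lem}

\begin{proof}
For finitely many events, \eqref{eq:N} is the variation of constants formula for \eqref{eq:N_equation}.
As the events are added one at a time, \eqref{eq:N} converges uniformly on $[0,T]$ by summability, and \eqref{eq:N_equation} passes to the limit.
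Integrability follows from $N_t\leq N_0+\gamma_bT+\sum_{t_i\leq T}z_b^i$.

Only finitely many events in $[0,T]$ have $z_d^i=1$, and each of these has $z_b^i>0$.
Keep in \eqref{eq:N} only the term of the last such event up to time $t$, or the term $a_{0,t}N_0$ if there is none.
For $t\leq T$, this gives
\[
N_t\geq e^{-\gamma_dT}\min\big(\{N_0\}\cup\{z_b^i: t_i\leq T,\ z_d^i=1\}\big)\prod_{t_j\leq T,\ z_d^j<1}(1-z_d^j)>0.\qedhere
\]
\end{proof}

In particular, the numbers $p_i:=z_b^i/N_{t_i}\in[0,1]$ satisfy $\sum_{t_i\leq T}p_i<+\infty$ for all $T$.

\section{Pathwise construction}\label{sec:construction}

For any family $\bm\kappa=(\kappa_i)_i$ of parental types, put
\begin{equation}\label{eq:rho}
\rho_t[\bm\kappa]:=w_{0,t}\,\rho_0+\sum_{t_i\leq t}w_{t_i,t}\,p_i\,\delta_{\kappa_i},
\qquad w_{s,t}:=\prod_{s<t_j\leq t}(1-p_j).
\end{equation}
By the same passage from finitely many events, this is a path of probability measures, c\`adl\`ag in norm, with
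\begin{equation}\label{eq:rho_equation}
\rho_t[\bm\kappa]=\rho_0+\sum_{t_i\leq t}p_i\big(\delta_{\kappa_i}-\rho_{t_i-}[\bm\kappa]\big).
\end{equation}
Its left limit at $t$ is given by \eqref{eq:rho} with the event at time $t$ omitted.

It remains to arrange that $\kappa_i$ is sampled from $\rho_{t_i-}[\bm\kappa]$.
By the Borel isomorphism theorem \cite[Theorem 15.6]{Kec95}, every Polish space is Borel isomorphic to a finite set, to $\{0,1,\frac12,\frac13,\dots\}$ or to $[0,1]$.
For the purpose of choosing parents, we may therefore regard $\K$ as a compact subset of $\mathbb{R}$; this affects neither measurability nor total variation.
For $u\in(0,1)$, the quantile $q(\rho,u)\in\K$ is defined by
\begin{equation}\label{eq:quantile}
q(\rho,u)\leq x\iff u\leq\rho(-\infty,x]\qquad(x\in\mathbb{R}).
\end{equation}
The map $q$ is measurable, and $q(\rho,u)$ has law $\rho$ when $u$ is uniform.

\begin{lem}[Choice of parents]\label{lem:parents}
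There is a family $\bm\kappa$ with $\kappa_i=q(\rho_{t_i-}[\bm\kappa],u_i)$ for all $i$, such that $\rho_t[\bm\kappa]$ is a measurable function of $\sigma_0$ and of the points of $\xi$ up to time $t$.
\end{lem}

\begin{proof}
Set $\kappa_i^0:=\min\K$ and $\kappa_i^{j+1}:=q(\rho_{t_i-}[\bm\kappa^j],u_i)$.
The weights in \eqref{eq:rho} do not depend on the types, so raising the types raises all quantiles.
By induction, $\kappa_i^j$ is non-decreasing in $j$; call its limit $\kappa_i\in\K$.
For every $x$, we have $\mathbf{1}\{\kappa_i^j\leq x\}\downarrow\mathbf{1}\{\kappa_i\leq x\}$, and hence $\rho_{t-}[\bm\kappa^j](-\infty,x]\downarrow\rho_{t-}[\bm\kappa](-\infty,x]$.
Therefore
\[
\kappa_i\leq x\iff u_i\leq\rho_{t_i-}[\bm\kappa^j](-\infty,x]\ \text{ for all }j\iff u_i\leq\rho_{t_i-}[\bm\kappa](-\infty,x],
\]
which is the required identity by \eqref{eq:quantile}.
By induction on $j$, the types $\kappa_i^j$ with $t_i\leq t$ are measurable functions of $\sigma_0$ and of the points up to time $t$. The same then holds for their limits.
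\end{proof}

With this family, let $\rho_t:=\rho_t[\bm\kappa]$ and $\sigma_t:=N_t\rho_t$.
The process $\sigma$ is adapted and c\`adl\`ag in $E$, even in norm.
Write $P_t(\sigma_0,\cdot)$ for the law of $\sigma_t$ given $\sigma_0$; this is a Borel kernel on $E$.

\begin{prop}[Existence]\label{prop:existence}
The process $\sigma$ solves the martingale problem and is quasi-left continuous.
\end{prop}

\begin{proof}
Conditioning on $\{N_0\leq\ell\}$ if necessary, we assume that $\E[N_0]<+\infty$.
The product rule applied to \eqref{eq:N_equation} and \eqref{eq:rho_equation} gives
\begin{equation}\label{eq:sigma}
\sigma_t=\sigma_0+\int_0^tb(N_s)\rho_s\dd s+\sum_{t_i\leq t}\big(z_b^i\delta_{\kappa_i}-z_d^i\sigma_{t_i-}\big),
\qquad\kappa_i=q(\rho_{t_i-},u_i).
\end{equation}
For a test function $\Phi$, the chain rule for paths of finite variation\footnote{Let $V_t:=\sum_{s\leq t}\Vert\sigma_s-\sigma_{s-}\Vert$. After subtracting its jumps, $\Phi(\sigma_t)$ is continuous, with increments locally bounded by a multiple of those of $t+V_t$. As $\mathrm{d}V$ is purely atomic, this function is absolutely continuous. Its derivative is $b(N_t)D\Phi(\sigma_t,\rho_t)$ wherever $V_t'=0$, that is, almost everywhere.} yields
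\[
\Phi(\sigma_t)=\Phi(\sigma_0)+\int_0^tb(N_s)D\Phi(\sigma_s,\rho_s)\dd s+\sum_{t_i\leq t}H(t_i,\z^i,u_i),
\]
where $H(s,\z,u):=\Phi\big((1-z_d)\sigma_{s-}+z_b\delta_{q(\rho_{s-},u)}\big)-\Phi(\sigma_{s-})$.
The compensation formula \cite[Section II.1]{JS03} states that, for predictable $H$ with $\E\int_0^t\!\iint|H|\dd u\dd\Pi\dd s<+\infty$ for all $t$, the process
\[
\sum_{t_i\leq t}H(t_i,\z^i,u_i)-\int_0^t\!\iint H\dd u\dd\Pi\dd s
\]
is a martingale.
It applies because $|H|\leq\Vert D\Phi\Vert_\infty(z_dN_{s-}+z_b)$.
Since $q(\rho_{s-},\cdot)$ has law $\rho_{s-}$, this martingale is $M^\Phi$.

For quasi-left continuity, it suffices to consider bounded stopping times $\tau_j\uparrow\tau\leq T$.
By \eqref{eq:sigma} and compensation,
\[
\E\Vert\sigma_\tau-\sigma_{\tau_j}\Vert\leq\Big(\gamma_d+\gamma_b+\int_\cZ|\z|\dd\Pi(\z)\Big)\,\E\int_{\tau_j}^\tau(1+N_s)\dd s\longrightarrow0.
\]
As the paths have left limits, $\sigma_{\tau_j}$ converges almost surely, and its limit must be $\sigma_\tau$.
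\end{proof}

\section{Well-posedness}\label{sec:wellposed}

\subsection{Events are contractions}

For $n\geq1$, let $\cB_n$ be the Banach space of continuous functions $f$ on $(0,+\infty)\times\K^n$ with a continuous derivative $\partial_Nf$ and
\[
\Vert f\Vert:=\max\Big(\Vert f\Vert_\infty,\ \frac1{2n}\Vert N\partial_Nf\Vert_\infty\Big)<+\infty.
\]
Each $f\in\cB_n$ defines a polynomial in the type distribution,
\[
\widehat f(\sigma):=\int_{\K^n}f(N,\kk)\dd\rho^{\otimes n}(\kk)\quad(\sigma\in E),\qquad\widehat f(0):=0.
\]
For $J\subseteq\{1,\dots,n\}$, let $\kk^J$ be the vector obtained from $\kk$ by overwriting the entries in $J$ with $\kk_{\min J}$, and $\kk^\emptyset:=\kk$.
Put
\[
Q_\z f(N,\kk):=\sum_J\zb^{\,|J|}(1-\zb)^{n-|J|}f(N^\z,\kk^J).
\]
The operator $Q_\z$ is positive and $Q_\z1=1$.
Expanding $((1-\zb)\rho+\zb\delta_\kappa)^{\otimes n}$ shows that
\begin{equation}\label{eq:intertwining}
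\int_\K\widehat f(\sigma^{\z,\kappa})\dd\rho(\kappa)=\widehat{Q_\z f}(\sigma)\qquad(\sigma\in E).
\end{equation}

\begin{lem}[Contraction]\label{lem:contraction}
For all $\z\in\cZ$ and $f\in\cB_n$, we have $\Vert Q_\z f\Vert\leq\Vert f\Vert$.
\end{lem}

\begin{proof}
Clearly $\Vert Q_\z f\Vert_\infty\leq\Vert f\Vert_\infty$.
The derivative of the defining sum with respect to $\zb$ consists of $n$ differences of two averages of $f$, so it is bounded by $2n\Vert f\Vert_\infty$.
Since $N\partial_NN^\z=(1-\zb)N^\z$ and $N\partial_N\zb=-\zb(1-\zb)$,
\[
|N\partial_NQ_\z f|\leq(1-\zb)\Vert N\partial_Nf\Vert_\infty+\zb(1-\zb)\,2n\Vert f\Vert_\infty\leq2n\Vert f\Vert.\qedhere
\]
\end{proof}

\begin{lem}[Truncated resolvent]\label{lem:resolvent}
For $\lambda,\epsilon>0$, there is a positive linear contraction $U$ of $\cB_n$ with $U1=1$ such that $v=Uf$ satisfies
\begin{equation}\label{eq:resolvent}
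b\,\partial_Nv+\int_{|\z|>\epsilon}(Q_\z v-v)\dd\Pi(\z)=\lambda(v-f).
\end{equation}
\end{lem}

\begin{proof}
Let $m:=\Pi(|\z|>\epsilon)<+\infty$ and $Q:=\int_{|\z|>\epsilon}Q_\z\dd\Pi(\z)$, integrals being taken pointwise. Then $\Vert Q\Vert\leq m$.
The flow of the vector field $b$ is $\phi_t(N)=e^{-\gamma_dt}N+\gamma_b\int_0^te^{-\gamma_ds}\dd s$.
As $0\leq N\phi_t'(N)\leq\phi_t(N)$, composition with $\phi_t$ is a contraction of $\cB_n$. Hence
\[
Rf(N,\kk):=\int_0^{+\infty}e^{-(\lambda+m)t}f(\phi_t(N),\kk)\dd t
\]
satisfies $\Vert R\Vert\leq1/(\lambda+m)$.
Since $b\,\phi_t'=\partial_t\phi_t$, integration by parts gives $(\lambda+m-b\,\partial_N)Rf=f$.
The geometric series $U:=\lambda\sum_{j\geq0}(RQ)^jR$ is positive, has norm at most $1$ and fixes the constants.
Finally, $v=Uf$ satisfies $v=R(\lambda f+Qv)$, which yields \eqref{eq:resolvent}.
\end{proof}

\subsection{The forward equation}

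To obtain test functions, we cut off small populations.
Fix a non-decreasing $C^1$ function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,+\infty)$.
Put $c:=\sup_xx\chi'(x)$ and $\chi_\delta(N):=\chi(N/\delta)$, so that $0\leq N\chi_\delta'(N)\leq c$.
Let $\cD_0$ be the set of functions $\Phi(\sigma)=\chi_\delta(N)\widehat f(\sigma)$ with $\delta>0$, $n\geq1$ and $f\in\cB_n$.

The derivative of $\sigma\mapsto\rho$ is $\eta\mapsto(\eta-\eta(\K)\rho)/N$, of norm at most $2/N$.
Hence such a $\Phi$ is continuously differentiable, with $\Vert D\Phi(\sigma)\Vert\leq(c+4n)\Vert f\Vert/(N\vee\delta)$.
If $z_d\leq1/2$, all measures on the segment from $\sigma$ to $\sigma^{\z,\kappa}$ have mass at least $N/2$, and so
\begin{equation}\label{eq:small_events}
|\Phi(\sigma^{\z,\kappa})-\Phi(\sigma)|\leq(c+4n)\Vert f\Vert\Big(2z_d+\frac{z_b}{\delta}\Big).
\end{equation}
As $\Pi(z_d>1/2)<+\infty$, it follows that $\Phi$ is a test function and that $\cL\Phi$ is bounded.

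\begin{prop}[Uniqueness]\label{prop:forward}
Let $(\mu_t)_{t\geq0}$ be a measurable family of probability measures on $\MF$ with $\mu_0(E)=1$ and
\begin{equation}\label{eq:forward}
\mu_t(\Phi)=\mu_0(\Phi)+\int_0^t\mu_s(\cL\Phi)\dd s\qquad(t\geq0,\ \Phi\in\cD_0).
\end{equation}
Then $\mu_t=\mu_0P_t$ for all $t\geq 0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:existence}, $(\mu_0P_t)_{t\geq0}$ is one such family. It thus suffices to show that $\mu_0$ determines $\mu_t$.
Fix $\lambda>0$ and let $\nu:=\int_0^{+\infty}\lambda e^{-\lambda t}\mu_t\dd t$. By \eqref{eq:forward},
\begin{equation}\label{eq:laplace}
\mu_0(\Phi)=\nu\big(\Phi-\lambda^{-1}\cL\Phi\big)\qquad(\Phi\in\cD_0).
\end{equation}
Take $f\in\cB_n$ with $0\leq f\leq1$. For $\epsilon\leq1/2$, let $v_\epsilon:=Uf$ be given by Lemma \ref{lem:resolvent}, so that $0\leq v_\epsilon\leq1$ and $\Vert v_\epsilon\Vert\leq\Vert f\Vert$.
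We claim that
\begin{equation}\label{eq:claim}
\nu(\widehat f\,)=\lim_{\epsilon\downarrow0}\mu_0(\widehat{v_\epsilon}).
\end{equation}

Let $\Phi:=\chi_\delta\widehat{v_\epsilon}$, and let $\cL_\epsilon$ be the operator \eqref{eq:generator} with $\Pi$ restricted to $\{|\z|>\epsilon\}$.
By \eqref{eq:small_events} and the bound $\Vert v_\epsilon\Vert\leq\Vert f\Vert$, we have $\Vert\cL\Phi-\cL_\epsilon\Phi\Vert_\infty\to0$ as $\epsilon\downarrow0$, for fixed $\delta$.
On $E$, equations \eqref{eq:intertwining} and \eqref{eq:resolvent} give
\begin{align*}
\cL_\epsilon\Phi&=\lambda\chi_\delta\big(\widehat{v_\epsilon}-\widehat f\,\big)+b\,\chi_\delta'\,\widehat{v_\epsilon}
+\int_{|\z|>\epsilon}\big(\chi_\delta(N^\z)-\chi_\delta(N)\big)\widehat{Q_\z v_\epsilon}\dd\Pi(\z)\\
&\geq\lambda\big(\Phi-\widehat f\,\big)-r_\delta,
\end{align*}
where
\[
r_\delta(\sigma):=\gamma_dN\chi_\delta'(N)+\int_\cZ\big(\chi_\delta(N)-\chi_\delta(N^\z)\big)^+\dd\Pi(\z).
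\]
The inequality also holds at $\sigma=0$, where it reads $\cL_\epsilon\Phi(0)\geq0$.
Inserting it into \eqref{eq:laplace} and using $\widehat{v_\epsilon}\leq\Phi+1-\chi_\delta$, we obtain
\[
\limsup_{\epsilon\downarrow0}\mu_0(\widehat{v_\epsilon})\leq\nu(\widehat f\,)+\lambda^{-1}\nu(r_\delta)+\mu_0(1-\chi_\delta).
\]

Now let $\delta\downarrow0$.
Since $N^\z\geq(1-z_d)N$, the integrand in $r_\delta$ is at most $1\wedge c|\log(1-z_d)|$, which is $\Pi$-integrable.
It vanishes if $N=0$, and for $N>0$ it vanishes as soon as $2\delta\leq N\wedge N^\z$.
Likewise, $N\chi_\delta'(N)\leq c$ vanishes for small $\delta$.
Thus $r_\delta\to0$ boundedly and pointwise, and
\[
\limsup_{\epsilon\downarrow0}\mu_0(\widehat{v_\epsilon})\leq\nu(\widehat f\,).
\]
As $U(1-f)=1-v_\epsilon$, the same bound for $1-f$ gives $1-\liminf_{\epsilon\downarrow0}\mu_0(\widehat{v_\epsilon})\leq\nu(E)-\nu(\widehat f\,)\leq1-\nu(\widehat f\,)$.
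This proves \eqref{eq:claim}, which extends to all $f\in\cB_n$ by linearity.

Finally, let $\Phi(\sigma)=h(N)\prod_{i=1}^n\rho(g_i)$ with $h\in C_c^1(0,+\infty)$ and $g_i\in C(\K)$.
This function is of the form $\widehat f$ and belongs to $\cD_0$.
The map $t\mapsto\mu_t(\Phi)$ is continuous by \eqref{eq:forward}, and $\mu_0$ determines its Laplace transform by \eqref{eq:claim}.
So $\mu_0$ determines $\mu_t(\Phi)$ for every $t$.
By the Stone-Weierstrass theorem, these functions span a dense subspace of $C_0(E)$, where $E\cong(0,+\infty)\times\mathcal{M}_1(\K)$ is locally compact.
Hence $\mu_0$ determines the restriction of $\mu_t$ to $E$, and with it the probability measure $\mu_t$.
\end{proof}

\subsection{The Markov property}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Section \ref{sec:construction} provides a quasi-left continuous solution with c\`adl\`ag paths in $E$.
Now let $\sigma$ be any solution with $\sigma_0\in E$, relative to a filtration $(\cF_t)$.
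For $\Phi\in\cD_0$, the process $M^\Phi$ is bounded on bounded time intervals, so it is a martingale whether or not $N_0$ is integrable.
The laws of $\sigma_t$ therefore satisfy \eqref{eq:forward}, and Proposition \ref{prop:forward} shows that $\sigma_t\in E$ almost surely for each $t$.

Fix a time $\tau\geq0$ and $A\in\cF_\tau$ with $\mathbb{P}(A)>0$.
By the martingale property, the laws $\mu_t:=\mathbb{P}(\sigma_{\tau+t}\in\cdot\mid A)$ also satisfy the assumptions of Proposition \ref{prop:forward}.
Thus $\mu_t=\mu_0P_t$ and, since $A$ is arbitrary,
\begin{equation}\label{eq:markov}
\mathbb{P}(\sigma_{\tau+t}\in\cdot\mid\cF_\tau)=P_t(\sigma_\tau,\cdot).
\end{equation}
Every solution is therefore Markovian with transition function $(P_t)$, and the initial law determines its finite-dimensional distributions.

For a solution with c\`adl\`ag paths in $E$, optional stopping makes the same argument valid for any bounded stopping time $\tau$.
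For a general stopping time, apply it to $\tau\wedge T$ and $A\cap\{\tau\leq T\}$ and let $T\to+\infty$.
This gives \eqref{eq:markov} on $\{\tau<+\infty\}$, which is the strong Markov property.
\end{proof}

\end{document}
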